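\documentclass{amsart}

\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Fewer sums and products along the edges of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Ruzsa and Solymosi constructed sets of $n$ numbers and graphs with
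$n^{1+c}$ edges that determine only about $n^{2c}$ sums and products, for
$c\geq 2/3$ over the integers and for $c\geq 3/5$ over the reals. We lower
the real exponent to $6/5+1.72(c-3/5)$ for every $3/5<c<1$. The method also
gives arbitrarily large sets of reals with
$|\A+\A|+|\A\A|\leq|\A|^{1.938}$. Over the integers we save a factor
$\exp(\eta\log n/\log\log n)$ for every $2/3<c<1$, and we show that no more
can be saved with rationals of polynomial height.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sum-product problems}
Let $\A$ be a set of $n$ real numbers and let $G$ be a graph with vertex set
$\A$. The sums and the products along $G$ form the sets
$$\A+_G\A=\{a+b: ab\in E(G)\},\qquad \A\cdot_G\A=\{a\cdot b: ab\in E(G)\}.$$
For the complete graph, with loops, these are $\A+\A$ and $\A\A$.
Erd\H{o}s and Szemer\'edi \cite{ES} conjectured that if $\A$ consists of
integers and $G$ has $n^{1+c}$ edges, then one of the two sets has at least
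$n^{1+c-o(1)}$ elements. Alon, Ruzsa and Solymosi \cite{ARS} disproved this
for every $0<c<1$, and they improved their examples in \cite{ARS2}. Up to
logarithmic factors, their bounds for $|\A+_G\A|+|\A\cdot_G\A|$ are
\begin{equation}\label{old}
n^{\max\{4(1+c)/5,\ 2c\}}\ \text{ for integers},\qquad
n^{\max\{3(1+c)/4,\ 2c\}}\ \text{ for reals}.
\end{equation}
The term $2c$ is the larger one when $c>2/3$ and $c>3/5$, respectively.

Recently Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} showed that over
the reals there is a power saving even for the complete graph. Like the
disproof of the unit distance conjecture (see \cite{UD}), their construction
uses number fields of large degree. The best exponent we know of for the
complete graph is $1.95835$, due to Zhang, Zeng and Wang \cite{ZZW}. Adding
isolated vertices to their example gives the exponent $1.95835(1+c)/2$, which
is better than (\ref{old}) only for $c>0.959$.

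Here we improve these real bounds by a power of $n$ in the whole range
$3/5<c\leq1$. Theorem \ref{main} gives the exponent $6/5+1.72(c-3/5)$. For
instance, $n^{5/3}$ edges need only $n^{1.315}$ sums and products, rather than
$n^{4/3}$, and almost all pairs need only $n^{1.888}$. For the complete graph,
Theorem \ref{complete} gives the exponent $1.938$. Over the integers, Theorem
\ref{integers} improves (\ref{old}) for $c>2/3$ by a factor larger than any
power of $\log n$. Theorem \ref{lower} shows that the real exponent in
(\ref{old}) is optimal, for every $c$, in a class of sets containing all the
examples behind (\ref{old}). We obtain no improvement for $c\leq3/5$, and no
power saving over the integers.

\section{Products}

\begin{theorem}\label{main}
For every $3/5<c<1$ there are arbitrarily large $n$, a set $\A$ of $n$ reals
and a graph $G$ on $\A$ with at least $n^{1+c}$ edges such that
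$$|\A+_G\A|+|\A\cdot_G\A|\leq n^{\frac65+1.72\left(c-\frac35\right)}.$$
For $c=1$ the same bound, $n^{1.888}$, holds with $(1-o(1))\binom n2$ edges.
\end{theorem}

The graph will be a union of almost complete bipartite graphs. The vertices of
each of them lie in $\sqrt t\,K$, where $K$ is a number field and $t\in K$.
The square root cancels in a product, so all the pieces share one product set.
This use of square roots comes from \cite{ARS2}, where $K=\mathbb{Q}$. As in
\cite{BSSZ}, we take $K$ of large degree and use elements whose conjugates
vary widely in size.

Regions of algebraic integers were used in place of units in some of the
proofs reported by Huang \cite{Hu}, and an entropy estimate for volumes
appears in \cite{ZZW}. Poisson summation in such fields was applied to a
different problem in \cite{Ca}. We use it to count the vertices, the sums and
the products all by volume, which avoids estimates for the regulator and the
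losses in packing arguments.

\subsection{Number fields}
Put $\rho=857.57$. Hajir, Maire and Ramakrishna \cite[Section 3.3.3]{HMR}
constructed an infinite, totally real, Galois pro-$2$ extension of a number
field $K_0$ in which every finite subextension has root discriminant at most
$\rho$. Let $K$ run through an increasing sequence of finite Galois
subextensions. We denote the degree of $K$ over $\mathbb{Q}$ by $d$, its
discriminant by $\Delta\leq\rho^d$, and its embeddings by
$\sigma_1,\dots,\sigma_d$. We regard $K$ as a subfield of $\R$ through
$\sigma_1$. Asymptotic notation refers to $d\to\infty$. The root discriminant
does not decrease along the sequence, so
$$\sqrt\Delta=e^{(g+o(1))d}\quad\text{for a constant }\
g\leq\tfrac12\log\rho<3.3771.$$

Given a fractional ideal $\fa$ and positive weights
$\lambda_1,\dots,\lambda_d$, we call
$$\Lambda=\{(\lambda_1\sigma_1(u),\dots,\lambda_d\sigma_d(u)):u\in\fa\}$$
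an \emph{ideal lattice} of \emph{norm}
$N(\Lambda)=N(\fa)\lambda_1\cdots\lambda_d$. Its covolume is
$N(\Lambda)\sqrt\Delta$, and each nonzero $x\in\Lambda$ has
$|x_1\cdots x_d|\geq N(\Lambda)$. The dual lattice is an ideal lattice of norm
$1/(N(\Lambda)\Delta)$, since the different has norm $\Delta$.

Suppose that $f_1,\dots,f_d$ are continuous functions on $\R$ with
$f_i(x)=O(x^{-2})$, that $\hat f_i(\theta)=0$ for $|\theta|\geq B_i$, and that
$B_1\cdots B_d\leq1/(N(\Lambda)\Delta)$. Then no nonzero dual vector
contributes to the Poisson summation formula, and
\begin{equation}\label{poisson}
\sum_{x\in\Lambda}\prod_{i=1}^d f_i(x_i)
=\frac1{N(\Lambda)\sqrt\Delta}\prod_{i=1}^d\int f_i .
\end{equation}

Operations on vectors, and functions applied to them, act coordinatewise. We
write $\av{y}=\frac1d\sum y_i$, $\|y\|_r=\av{|y|^r}^{1/r}$ and
$\ell(x)=\log|x|$. The ball $\|y\|_r\leq R$ has volume at most $(V_rR)^d$,
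where $V_1=2e$ and $V_2=\sqrt{2\pi e}$.

\begin{lemma}\label{count}
Let $\Lambda$ be an ideal lattice of norm $1$, and let $r\in\{1,2\}$,
$\mu,z\in\R$ and $R>0$. The number of nonzero $x\in\Lambda$ with
$\av{\ell(x)}\leq\mu$ and $\|\ell(x)-z\|_r\leq R$ is at most
$$\Delta^{-1/2}\big(2V_r(R+0.02)(1.0101e^\mu+43000)\big)^d.$$
\end{lemma}

{\em Proof:} For an interval $I$ and $B>0$, Selberg's majorant (see \cite{Va})
is a continuous function $f\geq1_I$ with $f(x)=O(x^{-2})$, with
$\hat f(\theta)=0$ for $|\theta|\geq B$, and with $\int f=|I|+1/B$. Consider a
box $I_1\times\dots\times I_d$ whose side lengths have geometric mean $M$.
Applying (\ref{poisson}) to the majorants with $B_i=M/(\rho|I_i|)$, we see
that the box contains at most $(M+\rho)^d/\sqrt\Delta$ points of $\Lambda$.

Now tile $\R^d$ with cubes of side $\delta=0.02$. A cube containing $\ell(x)$
for one of the points to be counted lies in the ball of radius $R+\delta$
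about $(z,\dots,z)$. So there are at most $(V_r(R+\delta)/\delta)^d$ such
cubes. The points $x$ with $\ell(x)$ in one of them lie in $2^d$ boxes, one
for each choice of signs, and these have $M\leq(e^\delta-1)e^\mu$. It remains
to note that $(e^\delta-1)/\delta<1.0101$ and $\rho/\delta<43000$. \qed

\medskip
The next lemma supplies many lattice points with prescribed statistics. Let
$\xi$ be a random variable with density
$\varphi(x)=(\sin\pi x/\pi x)^2$, so that
$\hat\varphi(\theta)=\max\{1-|\theta|,0\}$. For $|s|<1$ we have
$$\E|\xi|^s=\frac{\Gamma(1+s)}{(2\pi)^s(1-s)}\cdot
\frac{\sin(\pi s/2)}{\pi s/2}.$$
Differentiating the logarithm at $s=0$ gives
$$\kappa:=-\E\log|\xi|=\gamma+\log2\pi-1>1.4,\qquad
\Var\log|\xi|=1+\pi^2/12<1.83,$$
where $\gamma$ is Euler's constant. Let $Y$ be independent of $\xi$, with a
normal or a Laplace distribution of mean $\mu\geq6$ and differential entropy
$h(Y)$. Put
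$$Z=\log|\xi|+\kappa,\qquad X=\xi e^{Y+\kappa},\qquad L=\log|X|=Y+Z.$$
Thus $\E Z=0$ and $\E L=\mu$. Primes denote independent copies.

\begin{lemma}\label{sample}
Fix the distribution of $Y$. To each ideal lattice of norm between $1/2$ and
$2$ one can assign a random lattice point so that the following holds,
uniformly in the lattices. Let $x$ and $x'$ be independent random points
assigned to $\Lambda$ and $\Lambda'$.
\begin{itemize}
\item[(a)] Let $(w,W)$ be one of $(x,X)$, $(xx',XX')$ and $(x+x',X+X')$, and
let $F$ be a fixed continuous function with $F(u)=O(1+u^2)$. With probability
$1-o(1)$, no coordinate of $w$ is zero and
$\av{F(\ell(w))}=\E F(\log|W|)+o(1)$.
\item[(b)] With probability $1-o(1)$, the point $x$ takes a value whose
probability is at most
$$\exp\big(-(\mu+\log2+h(Y)-g-o(1))d\big).$$
\end{itemize}
\end{lemma}

{\em Proof:} Take $d$ independent copies $y_1,\dots,y_d$ of $Y+\kappa$ and
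condition on $\av y\geq7$. This event has probability $1-o(1)$, since
$\mu+\kappa>7.4$. Given $y$, choose $x\in\Lambda$ with probability
\begin{equation}\label{law}
N(\Lambda)\sqrt\Delta\prod_{i=1}^de^{-y_i}\varphi(e^{-y_i}x_i).
\end{equation}
As $\log\rho<6.76$, formula (\ref{poisson}) applies with $B_i=e^{-y_i}$ and
shows that these probabilities add up to $1$. Put $\xi_i=e^{-y_i}x_i$. For
large $d$ the formula still applies if two of the $B_i$ are multiplied by
$1+d^2$. Hence, for $j\neq k$,
\begin{equation}\label{char}
\E\big[e^{-2\pi i(\theta\xi_j+\theta'\xi_k)}\mid y\big]
=\hat\varphi(\theta)\hat\varphi(\theta')
\qquad\text{whenever }|\theta|,|\theta'|\leq d^2 .
\end{equation}
By L\'evy's continuity theorem, the joint law of $(x_j,x'_j)$ and $(x_k,x'_k)$
tends to that of two independent copies of $(X,X')$, uniformly in $j\neq k$.
Chebyshev's inequality now gives the convergence in (a) for compactly
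supported $F$.

To handle the tails, apply Esseen's concentration inequality and the
truncation inequality for characteristic functions (see \cite{Pe}) to
(\ref{char}). They give
$$\sup_{u\in\R}\Prob(|\xi_j-u|\leq\eps\mid y)=O(\eps)\quad(\eps\geq d^{-2}),
\qquad\Prob(|\xi_j|\geq T\mid y)=O(1/T)\quad(T\geq1).$$
The first bound applies to $e^{-y_j}(x_j+x_j')$ too, after conditioning on
$x'$. So there is an event $\mathcal E$ of probability $1-O(1/d)$ on which all
the numbers $|\xi_j|$, $|\xi_j'|$ and $e^{-y_j}|x_j+x'_j|$ are at least
$d^{-2}$. Since $Y$ has exponentially small tails, the same two bounds show
that $\Prob(\mathcal E\text{ and }|\log|w_j||>u)$ decays exponentially in $u$,
uniformly in $j$ and $d$. Thus $\E[1_{\mathcal E}\av{|\ell(w)|^3}]=O(1)$, and
(a) follows by truncating $F$.

For (b), let $\psi$ be the density of $L$. It is bounded and continuous, and
$\psi(u)\geq e^{-O(1+u^2)}$ by Jensen's inequality. The density of $X$ at $s$
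is $\psi(\log|s|)/(2|s|)$. Averaging (\ref{law}) over $y$, we find that a point
$x\neq0$ has probability at most
$$4\sqrt\Delta\prod_{i=1}^d\frac{\psi(\log|x_i|)}{2|x_i|}.$$
Apply (a) to $F(u)=\log\psi(u)-u-\log2$. Here $\E F(L)=-h(L)-\mu-\log2$, and
$h(L)=h(Y+Z)\geq h(Y)$. \qed

\medskip
We also need many values of $t$. For these we use the following case of a
theorem of Thorner and Zaman \cite[Theorem 3.1]{TZ}. Let $K/F$ be an abelian
extension with group $H$, let $f=[F:\mathbb{Q}]$, and let $Q$ be the largest
norm of the conductor of a character of $H$. Put $\Theta=|\Delta_F|Qf^f$.
There is an absolute constant $C$ such that, if $\Theta\geq C$ and
$W\geq\Theta^C$, then at least $W/(\Theta^C|H|\log W)$ prime ideals of $F$ of
norm at most $W$ split completely in $K$.

\begin{lemma}\label{twists}
Fix $\tau>0$ and put $W=e^{\tau d/2}$. For large $d$ there are an ideal $\fc$
and at least $e^{\tau d}$ positive elements $t\in K$, distinct modulo squares,
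each of which satisfies
$$(t)=\fc\,\fp\,\fq\,\fa^{-2}$$
for some fractional ideal $\fa$ and some prime ideals $\fp,\fq$ with
$N\fp\leq N\fq\leq\min\{2N\fp,W\}$.
\end{lemma}

{\em Proof:} A group of order $2^j$ has an abelian subgroup of order $2^a$
with $a(a+1)/2\geq j$. So the Galois group of $K/K_0$ has an abelian subgroup
$H$ with $\log^2d\leq|H|\leq2\log^2d$. Let $F$ be its fixed field. Then
$f=d/|H|\to\infty$, $f\log f=o(d)$ and $|\Delta_F|\leq\Delta^{1/|H|}$. For
characters $\chi,\chi'$ of $H$, the conductor $\ff_\chi$ divides
$\ff_{\chi'}\ff_{\chi/\chi'}$. Multiplying over $\chi'$ and using the
conductor-discriminant formula, we get $Q\leq\Delta^{2/|H|}$. Therefore
$\Theta=e^{o(d)}$, and $K$ has at least $W^{1-o(1)}$ prime ideals of norm at
most $W$. The norms of at least $W^{1-o(1)}$ of them lie in one dyadic
interval.

Let $\Cl$ be the class group of $K$. Among the pairs $\{\fp,\fq\}$ of these
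primes, at least $W^{2-o(1)}/|\Cl/\Cl^2|$ have $\fp\fq$ in the same class of
$\Cl/\Cl^2$. Let $\fc$ be an ideal in this class. For each of these pairs, the
classes $t\in K^*/K^{*2}$ for which $(t)$ is $\fc\fp\fq$ times the square of
an ideal form a coset of the group
$$\{t\in K^*:(t)\text{ is the square of an ideal}\}/K^{*2}.$$
This group has order $|\OK^*/\OK^{*2}|\cdot|\Cl[2]|=2^d|\Cl/\Cl^2|$, and half
of the classes in a coset are positive. Different pairs give disjoint cosets.
In all we get at least $2^{d-1}W^{2-o(1)}\geq e^{\tau d}$ classes. \qed

\subsection{The construction}
We can now put the three lemmas together.

\medskip
\noindent{\em Proof of Theorem \ref{main}:} Fix $\tau\geq0$, to be chosen at
the end. Let $Y$ be normal with mean $\mu=7.5+3\tau/2$ and standard deviation
$14$. Then $\log2+h(Y)=\log(28\sqrt{2\pi e})>4.751$.

First we estimate the moments that are needed. The variable $\log|XX'|$ has
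mean $2\mu$ and variance less than $2(196+1.83)<19.9^2$. For the sum, write
\begin{equation}\label{logsum}
\log|X+X'|=\frac{Y+Y'}2+\left(\frac{Z+Z'}2+\frac{|L-L'|}2+S\right),
\qquad S=\log\big|1\pm e^{-|L-L'|}\big|.
\end{equation}
The sign is uniform and independent of $L$ and $L'$, so $\E S\leq0$. The
density of $Y-Y'$ is at most $1/(28\sqrt\pi)$. Hence the even convex function
$u\mapsto\E|Y-Y'+u|$ has second derivative at most $1/(14\sqrt\pi)$, and
$$\frac{28}{\sqrt\pi}\leq\E|L-L'|\leq
\frac{28}{\sqrt\pi}+\frac{3.66}{28\sqrt\pi}<15.88 .$$
It follows that $z:=\E\log|X+X'|<\mu+7.94$. We also have
$$\Var|L-L'|\leq395.66-\frac{784}\pi<12.1^2,\qquad
\E S^2\leq\frac1{14\sqrt\pi}\int_0^\infty\log^2(1-e^{-u})\,du
=\frac{2\zeta(3)}{14\sqrt\pi}<0.32^2 .$$
So the bracket in (\ref{logsum}) has standard deviation at most
$0.96+6.05+0.32=7.33$. It is independent of $Y+Y'$, and therefore
$\Var\log|X+X'|\leq98+7.33^2<12.33^2$.

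Call a pair of vectors $(x,x')$ \emph{good} if $xx'$ and $x+x'$ have no zero
coordinate and
\begin{align*}
\av{\ell(xx')}&\leq2\mu+0.001, & \|\ell(xx')-2\mu\|_2&\leq19.9,\\
\av{\ell(x+x')}&\leq\mu+7.94, & \|\ell(x+x')-z\|_2&\leq12.33 .
\end{align*}
Put $k=\lfloor e^{(\mu+4.751-g)d}\rfloor$. Given two lattices as in Lemma
\ref{sample}, draw $k$ independent random points from each. By part (a), any
given pair is good with probability $1-o(1)$. By part (b), any given point
occurs a second time in its sample with probability $o(1)$. Hence the two
lattices have subsets of size at most $k$ with $(1-o(1))k^2$ good pairs
between them.

Suppose now that $\tau>0$, and take $T=\lfloor e^{\tau d}\rfloor$ elements $t$
from Lemma \ref{twists}. For each $t$, with its ideals $\fp,\fq,\fa$, use the
weights $\lambda_i=|\sigma_i(t)|^{1/2}N(\fc)^{-1/(2d)}$. Their product is
$(N\fp\,N\fq)^{1/2}/N\fa$. Let $\Lambda_t$ and $\Lambda'_t$ be the ideal
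lattices of $\fa\fp^{-1}$ and $\fa\fq^{-1}$ with these weights. Their norms
are $(N\fq/N\fp)^{\pm1/2}$, so we can choose subsets of them as above. If a
point $x$ of the first subset comes from $u\in\fa\fp^{-1}$, and a point $x'$
of the second comes from $u'\in\fa\fq^{-1}$, we put the real numbers
$$a=u\sqrt t,\qquad b=u'\sqrt t$$
into $\A$. We join them by an edge if $(x,x')$ is good and $a\neq b$. Finally,
we add isolated vertices until $|\A|=n:=2Tk$. The sets $\sqrt t\,K^*$ are
pairwise disjoint, so there are at least $(\frac12-o(1))Tk^2$ edges.

Along an edge, the product $ab=tuu'$ lies in $\fc$. Up to the signs of its
coordinates, $xx'$ is the image of $ab$ in the ideal lattice of $\fc$ with all
weights equal to $N(\fc)^{-1/d}$. This lattice has norm $1$ and does not
depend on $t$. By Lemma \ref{count} and $\mu\geq7.5$,
$$|\A\cdot_G\A|\leq\Delta^{-1/2}
\big(2V_2\cdot19.92\,(1.0101e^{2\mu+0.001}+43000)\big)^d
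\leq\Delta^{-1/2}e^{(2\mu+5.128)d}.$$

For fixed $t$, the sum $a+b$ is determined by $x+x'$. This vector lies in the
ideal lattice of $\fa\fp^{-1}\fq^{-1}$ with the weights $\lambda_i$, whose
norm is $(N\fp\,N\fq)^{-1/2}\geq e^{-\tau d/2}$. Scaling that lattice to norm
$1$ adds a constant, at most $\tau/2$, to every coordinate of $\ell(x+x')$.
Thus Lemma \ref{count} gives
$$|\A+_G\A|\leq T\Delta^{-1/2}
\big(2V_2\cdot12.35\,(1.0101e^{\mu+\tau/2+7.94}+43000)\big)^d
\leq\Delta^{-1/2}e^{(\mu+3\tau/2+12.585)d}.$$

Put $\nu=12.251-g>8.8739$ and substitute $\mu=7.5+3\tau/2$. We obtain
$$n=e^{(\nu+5\tau/2+o(1))d},\qquad |E(G)|\geq e^{(2\nu+4\tau-o(1))d},$$
and, since $7.877<0.8877\nu$,
\begin{equation}\label{final}
|\A+_G\A|+|\A\cdot_G\A|\leq e^{(\nu+7.877+3\tau+o(1))d}
\leq e^{(1.8877\nu+3\tau)d}.
\end{equation}
Let $\alpha=\nu/(\nu+5\tau/2)$, which takes every value in $(0,1)$ as $\tau$
varies. The graph has at least $n^{8/5+2\alpha/5-o(1)}$ edges and at most
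$n^{6/5+0.6877\alpha+o(1)}$ sums and products. As
$0.6877\cdot\frac52<1.72$, we may take $\alpha$ slightly larger than
$\frac52(c-\frac35)$, and the first assertion follows.

For $c=1$, take $\tau=0$ and draw a single sample of $k$ points from the
lattice of $\OK$ with all weights $1$. We get $n=(1-o(1))k$ distinct elements
of $\OK$, almost all pairs of which are good. The two applications of Lemma
\ref{count} are unchanged, with $T=1$, and (\ref{final}) gives the bound
$n^{1.888}$. \qed

\subsection{Integers}
Over the rationals, small primes can play the role of the embeddings, but the
gain is smaller. We multiply the set of \cite{ARS} by a set with few products,
as in the example of Balog and Wooley \cite{BW}.

\begin{theorem}\label{integers}
For every $2/3<c<1$ there is an $\eta>0$ such that, for all large $n$, there
are a set $\A$ of $n$ positive integers and a graph $G$ on $\A$ with at least
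$n^{1+c}$ edges satisfying
$$|\A+_G\A|+|\A\cdot_G\A|\leq
n^{2c}\exp\left(-\eta\frac{\log n}{\log\log n}\right).$$
\end{theorem}

{\em Proof:} We may use rationals and clear the denominators at the end. Put
$\eps=(3c-2)/2$. Let $Q$ be the product of the first $j$ primes, where $j$ is
maximal subject to $Q\leq n^\eps$. Then $j\sim\eps\log n/\log\log n$. Let
$P_1$ consist of the next $\lfloor n^{(1-c)/2}/3\rfloor$ primes, and let $P_2$
consist of the $\lceil8n^c/2^j\rceil$ primes after those. The numbers
$$\frac{quw}v,\qquad q\mid Q,\quad u\in P_2,\quad v,w\in P_1,\quad v\neq w,$$
are distinct, and there are $(8/9+o(1))n$ of them. Join $quw/v$ to every
number of the form $q'u'v/w$. Each degree is $2^j|P_2|\geq8n^c$, so there are
more than $n^{1+c}$ edges. Add isolated vertices to reach $n$.

The products are of the form $qq'uu'$, so their number is at most
$3^j|P_2|^2=O((3/4)^jn^{2c})$. A sum is a fraction with denominator $vw$ and
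numerator $quw^2+q'u'v^2\leq n^{1+\eps+o(1)}$. So there are at most
$n^{2-c+\eps+o(1)}=n^{2c-\eps+o(1)}$ sums. Any $\eta<\eps\log(4/3)$ will do.
\qed

\section{The complete graph}
When all pairs count, we must also control those whose conjugates are
correlated. We therefore define the set by conditions that obey a triangle
inequality.

\begin{theorem}\label{complete}
There are arbitrarily large finite sets $\A$ of real algebraic integers with
$$|\A+\A|+|\A\A|\leq|\A|^{1.938}.$$
\end{theorem}

{\em Proof:} Identify $\OK$ with its ideal lattice with all weights $1$. Let
$\mu=14.5$, and let $Y$ have density $e^{-|y-\mu|/15}/30$, so that
$h(Y)=\log(30e)$. The function $u\mapsto\E|Y-\mu+u|$ is even and has second
derivative at most $1/15$. Hence $\E|L-\mu|\leq15+1.83/30=15.061$. The density
of $L$ is at most $1/30$, so
$$\E\log(1+e^{L-\mu})=\tfrac12\E|L-\mu|+\E\log(1+e^{-|L-\mu|})
\leq7.5305+\frac{\pi^2}{180}<7.59 .$$
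Let $\A$ be the set of nonzero $a\in\OK$ with
$$\av{\ell(a)}\leq\mu+0.001,\qquad\|\ell(a)-\mu\|_1\leq15.07,\qquad
\av{\log(1+e^{\ell(a)-\mu})}\leq7.59 .$$
By Lemma \ref{sample}(a), the random point of $\OK$ lies in $\A$ with
probability $1-o(1)$. Since $\mu+\log(60e)>19.594$, part (b) gives
$|\A|\geq e^{(19.594-g)d}$ for large $d$.

Every $x\in\A\A$ has $\av{\ell(x)}\leq29.002$ and
$\|\ell(x)-2\mu\|_1\leq30.14$. By Lemma \ref{count},
$$|\A\A|\leq\Delta^{-1/2}\big(4e\cdot30.16\,(1.0101e^{29.002}+43000)\big)^d
\leq\Delta^{-1/2}e^{34.805d}.$$

Now let $x\in\A+\A$ be nonzero. The inequality
$\max\{1,|s+s'|\}\leq(1+|s|)(1+|s'|)$ shows that the positive part of
$\ell(x)-\mu$ has average at most $15.18$. Also $\av{\ell(x)}\geq0$, because
$x$ is a nonzero algebraic integer. So $\av{\ell(x)}=29.68-u$ with
$0\leq u\leq29.68$, and
$$\|\ell(x)-\mu\|_1\leq2\cdot15.18-\av{\ell(x)-\mu}=15.18+u.$$
Divide the range of $u$ into intervals $[u_0,u_0+0.01]$. By Lemma \ref{count},
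each of them accounts for at most $\Delta^{-1/2}J^d$ sums, where
$$J=4e(15.21+u_0)(1.0101e^{29.68-u_0}+43000)
\leq4e\,(15.21\cdot1.0101e^{29.68}+45\cdot43000)<e^{34.8}.$$
The number of intervals is bounded. The theorem follows, since
$(34.805-g)/(19.594-g)<1.938$ for $g\leq3.3771$. \qed

\section{Lower bounds}
For arbitrary reals, a graph with $m$ edges determines
$\Omega(m^{3/2}/n^{7/4})$ sums and products \cite{ARS}, and better bounds for
sparser graphs are given in \cite{RN} and \cite{ARS2}. These are far from the
constructions. The examples in \cite{ARS} and \cite{ARS2}, however, consist of
rationals of polynomial height or their square roots, before any denominators
are cleared. For such sets the exponent can be determined. We combine
incidences, as in Elekes' argument \cite{El}, with a divisor argument of the
kind used for product sets of rationals in \cite{BKS}.

\begin{theorem}\label{lower}
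Fix $C\geq1$. Let $\A$ be a set of $n$ nonzero reals whose squares are
rationals with numerators and denominators at most $n^C$, and let $G$ be a
graph on $\A$ with $m$ edges. Then
$$|\A+_G\A|+|\A\cdot_G\A|\geq\max\left\{m^{3/4},\frac{m^2}{n^2}\right\}
\exp\left(-O_C\left(\frac{\log n}{\log\log n}\right)\right).$$
\end{theorem}

{\em Proof:} Denote the left side by $N$. Let $D$ be the largest number of
divisors of an integer up to $n^{3C}$, so that
$\log D=O_C(\log n/\log\log n)$. Square roots of distinct squarefree integers
are linearly independent over $\mathbb{Q}$. Hence distinct edges $\{a,b\}$
with $a/b$ irrational have distinct sums. If at least half of the edges are of
this kind, then $N\geq m/2$ and we are done. Otherwise we discard them and
orient the remaining edges arbitrarily.

For a remaining edge $(a,b)$, both $p=ab$ and $s^2=(a+b)^2$ are rational.
Write $a^2=a_1/a_2$ and $b^2=b_1/b_2$ in lowest terms, and put
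$$w=\gcd(a_1,b_2),\quad v=\gcd(a_2,b_1),\quad t=w/v,\quad
x=a/\sqrt t,\quad y=b\sqrt t .$$
Then $xy=p$ and $x^2=(a_1/w)/(a_2/v)$, and
$$p^2=\frac{(a_1/w)(b_1/v)}{(a_2/v)(b_2/w)}$$
is in lowest terms. So each product arises from at most $2D^2$ points $(x,y)$.
At a prime dividing $w$, the number $s^2=a^2+2p+b^2$ has the same valuation as
$b^2$. At a prime dividing $v$, it has the same valuation as $a^2$. Thus $vw$
divides the denominator of $s^2$, and each sum arises from at most $D^2$
values of $t$.

The edge gives an incidence between the point $(x,y)$ and the line
$\sqrt t\,x+y/\sqrt t=s$, and this incidence determines the edge. There are at
most $2D^2N$ points and at most $D^2N$ lines. The Szemer\'edi-Trotter theorem
\cite{ST} gives $m=O((D^2N)^{4/3})$, which is the first bound.

For the second, let $n_{w,v}$ be the number of $a\in\A$ with $w\mid a_1$ and
$v\mid a_2$. Then $\sum n_{w,v}\leq D^2n$. The number of edges with given $w$
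and $v$ is at most $n_{w,v}n_{v,w}$, and it is also at most $2D^2N$. Taking
the geometric mean of these bounds and using the Cauchy-Schwarz inequality, we
get
$$\frac m2\leq\sqrt{2D^2N}\sum_{w,v}\sqrt{n_{w,v}n_{v,w}}
\leq\sqrt{2N}\,D^3n. \qed$$

\medskip
So the real exponent in (\ref{old}) is exact for this class of sets, and no
set in the class can give Theorem \ref{main}. Likewise, Theorem \ref{integers}
is best possible for rationals of polynomial height, apart from the value of
$\eta$. Theorem \ref{main} shows that the bound $m^2/n^2$ fails by a power for
general reals. We could not decide whether the same is true of the bound
$m^{3/4}$.

\begin{problem}
Are there $c,\delta>0$ and arbitrarily large sets of $n$ reals, with graphs
having $m\geq n^{1+c}$ edges, such that
$|\A+_G\A|+|\A\cdot_G\A|\leq m^{3/4-\delta}$?
\end{problem}

A negative answer would imply that $|\A+\A|+|\A\A|\geq|\A|^{3/2-o(1)}$ for all
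finite sets of reals.

\begin{thebibliography}{99}

\bibitem{UD} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin,
A. Shankar, J. Tsimerman, V. Wang and M. M. Wood, {\em Remarks on the disproof
of the unit distance conjecture}, arXiv:2605.20695.

\bibitem{ARS} N. Alon, I. Ruzsa and J. Solymosi, {\em Sums, products, and
ratios along the edges of a graph}, Publ. Mat. 64 (2020), 143--155.

\bibitem{ARS2} N. Alon, I. Ruzsa and J. Solymosi, {\em On sums and products
along the edges, II}, arXiv:2007.12970.

\bibitem{BW} A. Balog and T. D. Wooley, {\em A low-energy decomposition
theorem}, Q. J. Math. 68 (2017), 207--226.

\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov,
{\em The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{BKS} J. Bourgain, S. V. Konyagin and I. E. Shparlinski, {\em Product
sets of rationals, multiplicative translates of subgroups in residue rings,
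and fixed points of the discrete logarithm}, Int. Math. Res. Not. (2008),
rnn090.

\bibitem{Ca} H. Cairo, I. Gottlieb Fenves, V. Kova\v{c}, I. Oliveira,
D. Zakharov and R. Zhang, {\em Power loss for the local Mizohata--Takeuchi
estimate on smooth hypersurfaces}, arXiv:2611.22465.

\bibitem{El} Gy. Elekes, {\em On the number of sums and products}, Acta Arith.
81 (1997), 365--367.

\bibitem{ES} P. Erd\H{o}s and E. Szemer\'edi, {\em On sums and products of
integers}, Studies in Pure Mathematics, Birkh\"auser, Basel (1983), 213--218.

\bibitem{HMR} F. Hajir, C. Maire and R. Ramakrishna, {\em Cutting towers of
number fields}, Ann. Math. Qu\'e. 45 (2021), 321--345; arXiv:1901.04354.

\bibitem{Hu} Y. Huang, {\em Autonomous disproofs of the sum-product conjecture
over $\R$ with GPT-5.5 Pro}, arXiv:2607.20525.

\bibitem{Pe} V. V. Petrov, {\em Sums of Independent Random Variables},
Springer, 1975.

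\bibitem{RN} O. Roche-Newton, {\em Sums, products, and dilates on sparse
graphs}, SIAM J. Discrete Math. 35 (2021), 194--204.

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, {\em Extremal problems in
discrete geometry}, Combinatorica 3 (1983), 381--392.

\bibitem{TZ} J. Thorner and A. Zaman, {\em An explicit bound for the least
prime ideal in the Chebotarev density theorem}, Algebra Number Theory 11
(2017), 1135--1197.

\bibitem{Va} J. D. Vaaler, {\em Some extremal functions in Fourier analysis},
Bull. Amer. Math. Soc. 12 (1985), 183--216.

\bibitem{ZZW} K. Zhang, Y. Zeng and Y. Wang, {\em Ideal-smooth sets and an
explicit upper bound for the real sum-product exponent}, arXiv:2610.05725.

\end{thebibliography}

\end{document}
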